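# Substitution in 2-functions, and algebraic dilogarithms for every number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz, Vologodsky and Walcher proved that framing preserves 2-functions with coefficients in a number field. We compute exactly how the 2-function congruences change when each variable is replaced by a monomial times an arbitrary unit. The formula holds in any number of variables and at every unramified prime, including 2. It contains the framing theorem and shows that critical values of 2-functions are 2-functions. We deduce that every number field has a basis of algebraic 2-functions, which was previously known for abelian fields. We also determine, for $p\ge5$, when a framed 2-function integrates to a 3-function.

## 1. Introduction

Let $K$ be a number field of discriminant $D$, and put $\mathcal O=\mathcal O_K[1/D]$. For a prime $\mathfrak p$ above $p\nmid D$, let $\sigma$ be the Frobenius automorphism of $K_{\mathfrak p}$. Let $\varphi$ act on $K_{\mathfrak p}[[x_1,\dots,x_n]]$ by $\sigma$ on coefficients and by $x_j\mapsto x_j^p$.

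Following [SVW2], a series $W\in K[[x_1,\dots,x_n]]$ without constant term is an *$s$-function* if
$$W-p^{-s}\varphi W\in\mathcal O_{\mathfrak p}[[x_1,\dots,x_n]]$$
for all such $\mathfrak p$. For $W=\sum a_kx^k/k^s$, this says that $a_k\in\mathcal O$ and $a_{pk}\equiv\sigma(a_k)\pmod{(pk)^s\mathcal O_{\mathfrak p}}$.

Write $\delta_j=x_j\partial/\partial x_j$. For a 2-function $W$, put $Y_j=\exp(-\delta_jW)$. These series have coefficients in $\mathcal O$ (Lemma 1). A one-variable 2-function is *algebraic* if $Y=\exp(-\delta W)$ is an algebraic function.

### Previous results

**Framing.** For a symmetric integer matrix $\kappa$, the *framing* of $W$ is
$$W_\kappa=W-\tfrac12\sum_{i,j}\kappa_{ij}\,\delta_iW\,\delta_jW,\qquad\text{expanded in the variables}\quad z_i=(-1)^{\kappa_{ii}}x_i\prod_jY_j^{\kappa_{ij}}.$$
The framing theorem [SVW2, Theorem 8] says that $W_\kappa$ is a 2-function when $n=1$. For $n>1$, [SVW2, §4] proves this at odd primes and leaves off-diagonal framing at $p=2$ open. For $K=\mathbb Q$, the several-variable statement is the semiclassical form of a theorem of Kontsevich and Soibelman on admissible series [KS, §6.1]. A $K_2$ criterion for one-variable 2-functions over $\mathbb Q$, at odd primes, is given in [SVW1].

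**Bases.** Over $\mathbb Q$, the 2-functions are the sums $\sum n_e\operatorname{Li}_2(z^e)$ with $n_e\in\mathbb Z$. A central problem of [SVW2, §§1.2, 2.2], going back to the "D-logarithm" of [W], is to find functions that replace $\operatorname{Li}_2$ over $K$.

For abelian $K$, an algebraic basis is constructed in [SVW2, §2.3] using the Kronecker–Weber theorem. Müller [M1] proved that rationality of $\delta^2W$ forces the coefficients to be abelian, so that construction cannot extend. Algebraic cycles on Calabi–Yau threefolds give 2-functions over some non-abelian fields [SVW2, Theorem 22], but the geometry dictates the field and no basis results.

**3-functions.** In [SVW2, §2.4] it is asked when a framed 2-function is the logarithmic derivative of a 3-function. Müller [M2, Theorem 1.1] states that this holds whenever $\delta^2W$ is rational, at all unramified $p\ge5$ not dividing the period of its coefficients. Section 5 gives a counterexample to that statement and the correct criterion.

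### New results

**Theorem A.** *Let $W(x_1,\dots,x_n)$ be a 2-function over $K$. Let $\mathcal A=\mathcal O[[z_1,\dots,z_m]]$, and let $\mathcal U\subset\mathcal A^\times$ be the group of series with constant term 1. Take*
$$\xi_j=z^{d_j}u_j,\qquad d_j\in\mathbb Z_{\ge0}^m\setminus\{0\},\quad u_j\in\mathcal A^\times,$$
*and put $y_j=Y_j(\xi)$. Suppose that*
$$\sum_ju_j\otimes y_j=\sum_kc_k\,(-w_k)\otimes w_k\quad\text{in }\mathcal A^\times\otimes_{\mathbb Z}\mathcal U\tag{1}$$
*for finitely many $c_k\in\mathbb Z$ and $w_k\in\mathcal U$. Then*
$$W(\xi)+\tfrac12\sum_kc_k(\log w_k)^2$$
*is a 2-function of $z$. In particular:*

*(a) Every framing $W_\kappa$ is a 2-function, with no exception at $p=2$.*

*(b) Let $\Phi(z,v)=W(z^{d_1}v^{a_1},\dots,z^{d_n}v^{a_n})$ with $a_j\in\mathbb Z^r$. If $v(z)\in(\mathcal A^\times)^r$ solves $\partial\Phi/\partial v_i=0$ for all $i$, then the critical value $\Phi(z,v(z))$ is a 2-function.*

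Theorem A follows from an exact formula, Theorem 2, which does not assume (1). Unlike framing, the operation in (b) can enlarge the field generated by the coefficients. This solves the basis problem for 2-functions.

**Theorem B.** *For every number field $K$ and every $\gamma\in\mathcal O$, there is an algebraic 2-function $L_\gamma=\gamma z+O(z^2)$ over $K$.*

*If $\gamma_1,\dots,\gamma_d$ is an integral basis of $K$, then every 2-function over $K$ in $z_1,\dots,z_m$ has a unique expansion*
$$\sum_{e\in\mathbb Z^m_{\ge0}\setminus\{0\}}\ \sum_{i=1}^dn_{e,i}\,L_{\gamma_i}(z^e),\qquad n_{e,i}\in\mathbb Z[1/D].$$
*In particular, every one-variable 2-function agrees to any prescribed order with an algebraic one.*

The construction is explicit and loses no unramified prime. An algebraic 2-function is the disk potential $-\int\log Y\,dz/z$ of a branch of a plane curve, as in local mirror symmetry [SVW1, §2]. The last assertion is therefore a converse to geometric origin in the local setting: geometric 2-functions are dense among all 2-functions.

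**Theorem C.** *Let $W(x)$ be a one-variable 2-function, and let $\mathfrak p$ lie above a prime $p\nmid6D$. Put*
$$X=W-p^{-2}\varphi W,\qquad Q=X\,\delta^2W+\tfrac12(\delta X)^2.$$
*For $f\in\mathbb Z$, the framing $W_f$ is the logarithmic derivative of a 3-function at $\mathfrak p$ if and only if*
$$X-fQ\in\delta\big(\mathcal O_{\mathfrak p}[[x]]\big).$$
*In particular, if this holds for two framings that are incongruent modulo $p$, it holds for all framings.*

We do not address the existence of algebraic bases of $s$-functions for $s\ge3$.

**Sources of the method.** Comparing Frobenius lifts by Taylor expansion is standard in crystalline cohomology. The use of symbols follows [SVW1], where Kontsevich is also credited. Critical values of integer polynomials appear as physical motivation in [W] and [SVW2, §1.1]. Related Frobenius congruences for dilogarithms and admissible series occur in [GSWZ].

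## 2. The substitution formula

Fix a prime $p$. Let $R$ be any $p$-adically complete, $p$-torsion-free ring with an endomorphism $\sigma$ satisfying $\sigma(a)\equiv a^p\pmod p$. Put
$$A=R[[z_1,\dots,z_m]],\qquad A_{\mathbb Q}=R[1/p][[z_1,\dots,z_m]],\qquad I=(z_1,\dots,z_m)A.$$
Define $\varphi$ as before, so that $\varphi(a)\equiv a^p\pmod{pA}$ for $a\in A$. Put $\Delta=1-p^{-2}\varphi$. A series $V\in A_{\mathbb Q}$ without constant term is a *2-function over $R$* if $\Delta V\in A$.

We use the same notions for the variables $x$. A series is *integral* if its coefficients lie in $R$. A superscript $\sigma$ means that $\sigma$ is applied to the coefficients only. Note that $\delta_j\varphi=p\varphi\delta_j$.

**Lemma 1.** *If $W(x)$ is a 2-function over $R$, then $H_{ij}=\delta_i\delta_jW$ and $Y_j=\exp(-\delta_jW)$ are integral.*

*Proof.* Let $X=\Delta W$. Then
$$H_{ij}-\varphi H_{ij}=\delta_i\delta_jX,\tag{2}$$
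so $H_{ij}=\sum_{k\ge0}\varphi^k(\delta_i\delta_jX)$ is integral.

The assertion about $Y=Y_j$ is Dwork's lemma. We have $Y^p/\varphi Y=\exp(-p\delta_jX)=1+pg$ with $g$ integral. Suppose that the part $Y'$ of $Y$ of degree less than $N$ is integral. Comparing terms of degree $N$ shows that $p$ times the degree-$N$ part of $Y$ equals the degree-$N$ part of $\varphi(Y')(1+pg)-(Y')^p$. The latter lies in $pR[[x]]$, and induction finishes the proof. ∎

For $u\in A^\times$, define $t(u),\theta(u)\in A$ by
$$u^p=\varphi(u)\big(1+p\,t(u)\big),\qquad\theta(u)=\tfrac1p\log\big(1+p\,t(u)\big).$$
Both $\theta:A^\times\to A$ and $t:A^\times\to A/pA$ are homomorphisms. For $y\in1+I$ we have $\theta(y)=\log y-p^{-1}\varphi(\log y)$. When $p=2$, the logarithm series gives
$$\theta(u)\equiv t(u)+t(u)^2\pmod2.\tag{3}$$

Define a pairing $A^\times\times(1+I)\to A_{\mathbb Q}/A$ by
$$\langle u,y\rangle=\frac{\theta(u)\,\varphi(\log y)}p+\frac{t(u)^2\,t(y)^2}2 .$$
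The second term vanishes modulo $A$ for odd $p$. Since squaring is additive modulo 2, the pairing is bilinear for every $p$.

**Theorem 2.** *Let $W(x_1,\dots,x_n)$ be a 2-function over $R$. Let $\xi_j=z^{d_j}u_j$ with $d_j\in\mathbb Z^m_{\ge0}\setminus\{0\}$ and $u_j\in A^\times$, and put $y_j=Y_j(\xi)$. Then*
$$\Delta\big(W(\xi)\big)\equiv-\sum_j\langle u_j,y_j\rangle\pmod A.$$

*Proof.* Write $X=\Delta W$, $t_j=t(u_j)$ and $h_j=H_{jj}(\xi)$.

**Step 1: Taylor expansion.** We have
$$X(\xi)=W(\xi)-p^{-2}W^\sigma(\xi^p)\in A,\qquad\varphi(W(\xi))=W^\sigma(\varphi\xi).$$
Hence
$$\Delta(W(\xi))\equiv p^{-2}\big(W^\sigma(\xi^p)-W^\sigma(\varphi\xi)\big)\pmod A.$$
Moreover $\xi_j^p=\varphi(\xi_j)(1+pt_j)$. Introduce variables $S_1,\dots,S_n$ and write
$$G=W\big(x_1(1+S_1),\dots,x_n(1+S_n)\big)-W(x)-\sum_j\log(1+S_j)\,\delta_jW(x)=\sum_{|\alpha|\ge2}g_\alpha(x)S^\alpha .$$
Substitute $x=\varphi\xi$ and $S=pt$ in $G^\sigma$. This converges coefficientwise, because the coefficient of each monomial in $x$ is a polynomial in $S$ plus a linear combination of the $\log(1+S_j)$. We obtain
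$$\Delta(W(\xi))\equiv-\frac1p\sum_j\theta(u_j)\varphi(\log y_j)+\sum_{|\alpha|\ge2}p^{|\alpha|-2}\,t^\alpha\,\varphi\big(g_\alpha(\xi)\big)\pmod A.\tag{4}$$

**Step 2: denominators.** Suppose $\alpha_i,\alpha_j\ge1$ with $i\ne j$. The series $\partial^2G/\partial S_i\partial S_j$ is integral by Lemma 1, so $\alpha_i\alpha_jg_\alpha$ is integral. Since $v_p(k)\le k-1$, the corresponding term of (4) lies in $A$.

It remains to treat $\alpha=ke_j$, where $e_j$ is the $j$-th standard basis vector. Set $S_j=S$ and set the other $S_i$ to zero. Write
$$\frac{H_{jj}(x_1,\dots,x_j(1+S),\dots,x_n)}{1+S}=\sum_{i\ge1}\beta_iS^{i-1}.$$
The $\beta_i$ are integral, with $\beta_1=H_{jj}$ and $\beta_2=\delta_jH_{jj}-H_{jj}$. The left side equals $\partial_S\big((1+S)\partial_SG\big)$. Integrating twice gives
$$g_{ke_j}=\sum_{i=1}^{k-1}\frac{(-1)^{k-1-i}}{ki}\,\beta_i .$$

We claim that $v_p(ki)\le k-2$ for $1\le i<k$, except when $p=2$ and $(k,i)$ is $(2,1)$ or $(4,2)$. For odd $p$, the bound $v_p(a)\le(a-1)/2$ gives $v_p(ki)\le k-\frac32$. For $p=2$ and $k\ge5$, the same bound follows from $v_2(k)\le(k-2)/2$ and $v_2(i)\le i/2$. The cases $p=2$, $k\le4$ are checked directly.

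This proves the theorem for odd $p$. For $p=2$, the last sum in (4) is congruent modulo $A$ to
$$\frac12\sum_j\Big(t_j^2\,\varphi(h_j)+t_j^4\,\varphi\big((\delta_jH_{jj}-H_{jj})(\xi)\big)\Big).\tag{5}$$

**Step 3: the prime 2.** On integral series, $\delta_j^2\equiv\delta_j$ and $\delta_j\varphi\equiv0$ modulo 2. So (2) and its $\delta_j$-derivative give
$$H_{jj}+H_{jj}^2\equiv\delta_jX\equiv\delta_jH_{jj}\pmod2.\tag{6}$$
Thus $\delta_jH_{jj}-H_{jj}\equiv H_{jj}^2\pmod 2$, and (5) is congruent modulo $A$ to
$$\frac12\Big(\sum_j\big(t_jh_j+t_j^2h_j^2\big)\Big)^2.\tag{7}$$

In $R[[x]]$ we have $\theta(Y_j)=-\delta_jX$. By (3) and (6), the series $\varepsilon=t(Y_j)+H_{jj}$ satisfies $\varepsilon(1+\varepsilon)\equiv0\pmod2$. It has no constant term, so $1+\varepsilon$ is a unit. Therefore $t(Y_j)\equiv H_{jj}\pmod2$.

Substitute $x=\xi$ in $Y_j^2=Y_j^\sigma(x^2)\big(1+2t(Y_j)\big)$. Using $\xi_k^2=\varphi(\xi_k)(1+2t_k)$ and $\delta_kY_j=-H_{jk}Y_j$, we get
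$$y_j^2\equiv\varphi(y_j)\Big(1-2\sum_kt_k\,\varphi\big(H_{jk}(\xi)\big)\Big)(1+2h_j)\pmod4.$$
Hence
$$t(y_j)\equiv h_j+\sum_kt_k\,H_{jk}(\xi)^2\pmod2.$$
Multiply by $t_j$ and sum over $j$. The off-diagonal terms cancel in pairs because $H_{jk}=H_{kj}$, so
$$\sum_jt_j\,t(y_j)\equiv\sum_j\big(t_jh_j+t_j^2h_j^2\big)\pmod2.$$
Thus (7) is congruent to $-\frac12\sum_jt_j^2\,t(y_j)^2$ modulo $A$. Together with (4), this proves the theorem. ∎

## 3. Proof of Theorem A

We prove the theorem over any ring $R$ as in §2, with $A$ and $1+I$ in place of $\mathcal A$ and $\mathcal U$. Taking $R=\mathcal O_{\mathfrak p}$ for each $\mathfrak p$ gives the statement over $K$.

Let $w\in1+I$. Since $\log w=\theta(w)+p^{-1}\varphi(\log w)$, we have
$$\Delta\big(\tfrac12(\log w)^2\big)=\frac{\theta(w)\,\varphi(\log w)}p+\frac{\theta(w)^2}2 .$$
We have $\theta(-1)=0$ because $A$ is torsion-free. If $p=2$, then $t(-1)=-1$, so (3) gives $t(-w)\,t(w)\equiv\theta(w)\pmod2$. Hence for every $p$,
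$$\Delta\big(\tfrac12(\log w)^2\big)\equiv\langle-w,w\rangle\pmod A.\tag{8}$$
Apply the pairing to (1). The main assertion follows from Theorem 2 and (8).

**(a)** Inverting the framing substitution gives $x_i=z_iu_i$ with $u_i\in A^\times$, and
$$u_i=(-1)^{\kappa_{ii}}\prod_jy_j^{-\kappa_{ij}}.$$
Write $[w]=(-w)\otimes w$. Bilinearity gives $y\otimes y'+y'\otimes y=[yy']-[y]-[y']$. Therefore
$$\sum_iu_i\otimes y_i=-\sum_i\kappa_{ii}[y_i]-\sum_{i<j}\kappa_{ij}\big([y_iy_j]-[y_i]-[y_j]\big).$$
This has the form (1), and the correction term is $-\frac12\sum_{i,j}\kappa_{ij}\log y_i\log y_j$. The resulting 2-function is $W_\kappa$.

**(b)** Here $u_j=\prod_iv_i^{a_{ji}}$. The critical point equations say that $\prod_jy_j^{a_{ji}}=1$ for each $i$. So
$$\sum_ju_j\otimes y_j=\sum_iv_i\otimes\prod_jy_j^{a_{ji}}=0.\qquad∎$$

**Remark.** A footnote in [SVW2, §4] suggests allowing algebraic integers as entries of $\kappa$. This fails already for $W=\operatorname{Li}_2$.

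Let $\kappa\in\mathcal O_K\setminus\mathbb Z$ and $z=cx(1-x)^\kappa$, with any constant $c\in K^\times$. By Lagrange inversion, the coefficient of $z^k$ in $(z\,d/dz)^2W_\kappa$ is $c^{-k}\binom{k\kappa+k-1}{k-1}$. For $k=p+1$, the binomial coefficient has denominator $p!$ and numerator congruent to $\kappa^p-\kappa$ modulo $\mathfrak p$. By Chebotarev's theorem, it is non-integral at $\mathfrak p$ for infinitely many $\mathfrak p$.

## 4. Algebraic 2-functions

We replace each monomial of a polynomial by a dilogarithm and take the critical value.

**Proposition 3.** *Let $\Psi=\sum_ac_au^a\in\mathbb Z[u_1,\dots,u_r]$. Let $b\in\mathcal O^r$ be a critical point of $\Psi$ whose Hessian determinant lies in $\mathcal O^\times$. Put*
$$\Phi(z,u)=\sum_ac_a\operatorname{Li}_2(zu^a).$$
*Then there is $u(z)\in b+z\mathcal O[[z]]^r$ at which all $\partial\Phi/\partial u_j$ vanish, and*
$$L(z)=\Phi(z,u(z))=\Psi(b)\,z+O(z^2)$$
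*is an algebraic 2-function over $K$.*

*Proof.* **The critical point.** Define $E_j$ by
$$\prod_a(1-zu^a)^{a_jc_a}=1-z\,u_j\,E_j(z,u).$$
Every factor with $a_j\neq0$ is congruent to 1 modulo $zu_j$. So $E_j$ is a rational function whose expansion lies in $\mathbb Z[u][[z]]$, and $E_j(0,u)=\partial\Psi/\partial u_j$. Also
$$\frac{\partial\Phi}{\partial u_j}=-\frac{\log(1-zu_jE_j)}{u_j}\in E_j\cdot\mathbb Q[u][[z]].$$
The Jacobian of $(E_j)$ with respect to $u$ at $(0,b)$ is the Hessian of $\Psi$. Hensel's lemma gives a unique solution $u(z)\in b+z\mathcal O[[z]]^r$ of $E_1=\dots=E_r=0$. All $\partial\Phi/\partial u_j$ vanish there.

**Algebraicity.** The Jacobian is invertible at $u(z)$. Hence every derivation of the field $\mathbb Q(z,u(z))$ over $\mathbb Q(z)$ vanishes, and the $u_j(z)$ are algebraic over $\mathbb Q(z)$. By the chain rule and criticality,
$$\exp(-\delta L)=\prod_a\big(1-z\,u(z)^a\big)^{c_a},$$
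which is algebraic.

**The congruences.** Fix $\mathfrak p$ above $p\nmid D$. If all $b_j$ are units at $\mathfrak p$, then Theorem A(b) over $\mathcal O_{\mathfrak p}$ applies directly. In general, we make the coordinates units by a deformation.

Let $B=\mathcal O_{\mathfrak p}[[\lambda_1,\dots,\lambda_r]]$, with $\sigma(\lambda_j)=\lambda_j^p$. The ideal $pB$ is prime. Let $R$ be the completion of the discrete valuation ring $B_{(p)}$. The Frobenius lift $\sigma$ extends to $R$. Since $pR\cap B=pB$, we have
$$R\cap B[1/p]=B.\tag{9}$$

Consider
$$\Phi_\lambda=\Phi+\sum_j\operatorname{Li}_2(\lambda_jzu_j).$$
Define $E_{j,\lambda}$ by
$$1-zu_jE_{j,\lambda}=(1-zu_jE_j)(1-\lambda_jzu_j).$$
Then $E_{j,\lambda}(0,u)=\partial\Psi/\partial u_j+\lambda_j$. Hensel's lemma gives a unique common zero $u(\lambda,z)\in B[[z]]^r$ of the $E_{j,\lambda}$ with $u(0,0)=b$. As before, it is a critical point of $\Phi_\lambda$. By uniqueness, it specializes to $u(z)$ at $\lambda=0$.

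We have $\nabla\Psi(u(\lambda,0))=-\lambda$. So the Jacobian of $\lambda\mapsto u(\lambda,0)$ at $\lambda=0$ is minus the inverse Hessian, and it is invertible modulo $p$. Consequently no $u_j(\lambda,0)$ is divisible by $p$ in $B$. Each $u_j(\lambda,z)$ is therefore a unit of $R[[z]]$.

Since $\sigma(\lambda_j)=\lambda_j^p$, the series
$$\sum_ac_a\operatorname{Li}_2(x_a)+\sum_j\operatorname{Li}_2(\lambda_jx'_j)$$
is a 2-function over $R$ in the independent variables $x_a,x_j'$. Theorem A(b) over $R$ now gives
$$\Delta\big(\Phi_\lambda(z,u(\lambda,z))\big)\in R[[z]].$$
The coefficients of this series also lie in $B[1/p]$, so they lie in $B$ by (9). Setting $\lambda=0$ commutes with $\sigma$, and we conclude that $\Delta L\in\mathcal O_{\mathfrak p}[[z]]$. ∎

**Lemma 4.** *Every $\gamma\in\mathcal O$ equals $\Psi(b)$ for some pair $(\Psi,b)$ as in Proposition 3.*

*Proof.* Choose generators $g=(g_1,\dots,g_k)$ of the $\mathbb Z[1/D]$-algebra $\mathcal O$, with $g_1=\gamma$. Let $J\subset\mathbb Z[1/D][u_1,\dots,u_k]$ be the ideal of relations.

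The set $\{\nabla P(g):P\in J\}$ is an $\mathcal O$-submodule of $\mathcal O^k$, because $\nabla(P_0P)(g)=P_0(g)\nabla P(g)$ for $P\in J$ and any polynomial $P_0$. The quotient by this submodule is $\Omega_{\mathcal O/\mathbb Z[1/D]}$. It vanishes because $\mathcal O$ is unramified over $\mathbb Z[1/D]$.

After clearing denominators, we therefore find $P_1,\dots,P_k\in J\cap\mathbb Z[u]$ and $l\ge0$ with $\nabla P_i(g)=D^le_i$. Put
$$\Psi(u,v)=u_1+\sum_{i=1}^kv_iP_i(u),\qquad b=(g,\,-D^{-l}e_1).$$
Then $b$ is a critical point and $\Psi(b)=\gamma$. The Hessian at $b$ has the block form
$$\begin{pmatrix}*&D^l\,\mathrm{Id}\\D^l\,\mathrm{Id}&0\end{pmatrix},$$
so its determinant $\pm D^{2kl}$ is a unit of $\mathcal O$. ∎

*Proof of Theorem B.* Proposition 3 and Lemma 4 give $L_\gamma$. Each $L_{\gamma_i}(z^e)$ is a 2-function, because monomial substitution commutes with $\varphi$.

Let $V$ be a nonzero 2-function. Its homogeneous part of lowest degree equals that of $\Delta V$ at every $\mathfrak p$, so it has coefficients in $\mathcal O=\bigoplus_i\mathbb Z[1/D]\gamma_i$. Exactly one $\mathbb Z[1/D]$-combination of the $L_{\gamma_i}(z^e)$, with $|e|$ equal to that degree, cancels this part. Induction on the degree gives existence and uniqueness of the expansion.

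In one variable, every finite partial sum is algebraic, since its $Y$ is a product of rational powers of algebraic functions. ∎

**Example.** Suppose $\mathcal O_K=\mathbb Z[\gamma]$, with minimal polynomial $P=\sum\pi_iu^i$. We may take $\Psi=u+vP(u)$ and $b=(\gamma,-1/P'(\gamma))$. With $w=zv$, the function $Y=\exp(-\delta L_\gamma)$ satisfies
$$\prod_i(1-wu^i)^{\pi_i}=1,\qquad Y=1-zu=\prod_i(1-wu^i)^{-i\pi_i}.$$

Consider the non-abelian example $\gamma=5^{1/3}$ of [SVW2, §1.1]. With $q=1-w$, the equations become
$$Y=q^{-15},\qquad z=\frac{1-q^{-15}}{(1+q+q^2+q^3+q^4)^{1/3}},$$
expanded at $q=1$. This gives $L_\gamma=\sum a_kz^k/k^2$ with
$$a_1=\gamma,\qquad a_2=\tfrac{49}{45}\gamma^2,\qquad a_3=\tfrac{91}{15},\qquad a_4=\tfrac{49}{45}\cdot\tfrac{7651}{6075}\gamma^4.$$
It is a 2-function at every $p\ne3,5$. For instance, at $p=2$ we have $\sigma(\gamma)\equiv5\gamma^2$ and $7651/6075\equiv5^2$ modulo 16. Hence $a_2\equiv\sigma(a_1)\pmod4$ and $a_4\equiv\sigma(a_2)\pmod{16}$, as required.

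## 5. When a framing integrates to a 3-function

*Proof of Theorem C.* Put $A=\mathcal O_{\mathfrak p}[[x]]$. The operators $\delta$ and $\varphi$ refer to the variable $x$. Write
$$\ell=\delta W,\qquad h=\delta^2W,\qquad\ell'=p^{-1}\varphi\ell,\qquad h'=\varphi h,\qquad\tau=\delta X=\ell-\ell'.$$

The framed variable is $z=(-1)^fx\exp(-f\ell)$, and $A=\mathcal O_{\mathfrak p}[[z]]$. Put $\delta_z=z\,d/dz=(1-fh)^{-1}\delta$. Let $F(z)$ be the series without constant term such that $\delta_zF=W_f=W-\frac f2\ell^2$. Then
$$\delta_z^2F=\ell,\qquad\delta_z^3F=\frac h{1-fh}\in A.$$
We must decide when $F(z)-p^{-3}F^\sigma(z^p)$ lies in $A$.

Since $z^p=\varphi(z)\exp(-pf\tau)$, Taylor's formula gives
$$F^\sigma(z^p)=\sum_{k\ge0}\frac{(-pf\tau)^k}{k!}\,\varphi(\delta_z^kF).$$
As $p\ge5$, the terms with $k\ge3$ lie in $p^3A$. Put $M=p^{-2}\varphi W_f$. Then $F(z)-p^{-3}F^\sigma(z^p)$ is congruent modulo $A$ to
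$$T=F-p^{-3}\varphi F+f\tau M-\tfrac12f^2\tau^2\ell'.$$

We have
$$\delta F=W_f(1-fh),\qquad\delta(p^{-3}\varphi F)=M(1-fh'),\qquad\delta M=\ell'(1-fh'),$$
$$\delta\ell'=h',\qquad\delta\tau=h-h',\qquad W_f-M=X-f\tau\ell'-\tfrac f2\tau^2.$$
Therefore
$$\begin{aligned}\delta T&=(W_f-M+f\tau\ell')(1-fh)-\tfrac12f^2\tau^2h'\\&=\big(X-\tfrac f2\tau^2\big)(1-fh)-\tfrac12f^2\tau^2h'\\&=X-fQ+\delta\big(\tfrac16f^2\tau^3\big).\end{aligned}$$
The series $T$ has no constant term, and $\frac16f^2\tau^3\in A$. So $T\in A$ if and only if $X-fQ\in\delta A$.

If this holds for two values of $f$ whose difference is a $p$-adic unit, then both $Q$ and $X$ lie in $\delta A$. It then holds for all $f$. ∎

We now make the criterion explicit when $\delta^2W$ is rational. By [M1], such a $W$ is a rational linear combination of series $\operatorname{Li}_2(\zeta x)$ with $\zeta$ a root of unity.

Let $p\nmid6N$. For $\omega\in\mu_N$, put
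$$S_n(\omega)=\sum_{0<k<n,\ p\nmid k}\frac{\omega^k}{k^2}.$$
Suppose $p^r\mid n$ with $r\ge1$. For $\omega\ne1$, the element $1-\omega^{p^r}$ is a $p$-adic unit. Splitting the sum into blocks of length $p^r$ gives
$$S_n(\omega)\equiv\frac{1-\omega^n}{1-\omega^{p^r}}\,S_{p^r}(\omega)\pmod{p^r}.$$
So the limit
$$\mathcal L(\omega)=\lim_{r\to\infty}\frac{S_{p^r}(\omega)}{1-\omega^{p^r}}$$
exists. It is the value at $\omega$ of the $p$-adic dilogarithm with the terms $p\mid k$ removed.

Put $\mathcal L(1)=0$. The substitution $k\mapsto2k$ in $(\mathbb Z/p^r)^\times$ shows that $S_n(1)\equiv0\pmod{p^r}$. Thus for all $\omega\in\mu_N$,
$$S_n(\omega)\equiv(1-\omega^n)\,\mathcal L(\omega)\pmod{p^r}.\tag{10}$$
The substitution $k\mapsto p^r-k$ gives $\mathcal L(\omega^{-1})=-\mathcal L(\omega)$.

**Corollary 5.** *Let $W=\sum_{\zeta\in\mu_N}c_\zeta\operatorname{Li}_2(\zeta x)$ with $c_\zeta\in\mathbb Z_{(p)}$ and $p\nmid6N$. Let $f\ne0$. Then $W_f$ is the logarithmic derivative of a 3-function at $\mathfrak p$ if and only if*
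$$C_\eta:=c_\eta\sum_{\zeta\in\mu_N}c_\zeta\,\mathcal L(\zeta/\eta)=0\qquad\text{for every }\eta\in\mu_N.$$

*Proof.* The proof of Theorem C uses only the 2-function property at $\mathfrak p$, so it applies. Put $a_k=\sum_\zeta c_\zeta\zeta^k$. Then $X=\sum_{p\nmid k}a_kx^k/k^2$, which lies in $\delta A$. Writing $Q=\sum q_nx^n$, the criterion becomes $fq_n\in n\mathcal O_{\mathfrak p}$ for all $n$.

This is automatic when $p\nmid n$. If $p^r\mid n$ with $r\ge1$, then modulo $p^r$ we have
$$\begin{aligned}q_n&=\sum_{0<k<n,\ p\nmid k}a_ka_{n-k}\Big(\frac1{k^2}+\frac1{2k(n-k)}\Big)\equiv\frac12\sum_{\zeta,\eta}c_\zeta c_\eta\,\eta^nS_n(\zeta/\eta)\\&\equiv\frac12\sum_{\zeta,\eta}c_\zeta c_\eta(\eta^n-\zeta^n)\,\mathcal L(\zeta/\eta)=\sum_\eta C_\eta\,\eta^n.\end{aligned}$$
Here we used (10) and the antisymmetry of $\mathcal L$. This proves sufficiency.

For necessity, take $n=p^rj$ with $1\le j\le N$. Fourier inversion on $\mathbb Z/N$ gives $fC_\eta\equiv0\pmod{p^r}$ for every $r$. Hence $C_\eta=0$. ∎

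The condition holds automatically for $N\le2$, which recovers the 3-function property of the framings of $\operatorname{Li}_2$ observed in [SVW2, §2.4].

It can fail for $N=3$. Take $W=\operatorname{Li}_2(x)+\operatorname{Li}_2(x^3)$ and $f=1$. The coefficient of $z^n$ in $\delta_z^2W_1$ is $(-1)^nb_n$, where
$$b_n=[x^n]\big((1-x)(1-x^3)^3\big)^{-n}.$$
We have $b_1=1$ and $b_5=126+15\cdot15=351$. The difference $350$ is divisible by $5^2$ but not by $5^3$. This contradicts the congruence modulo $p^3$ stated in [M2, Theorem 1.1] for $p\ge5$, $p\nmid N$.
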